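\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\NA}{\mathbf{NA}}
\newcommand{\TGr}{\mathbf{TGr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Epimorphisms and free non-archimedean groups]
{Epimorphisms and free objects in non-archimedean topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Megrelishvili and Shlossberg proved that epimorphisms in the category $\NA$
of non-archimedean groups have dense range. Their proof passes through free
Boolean $\NA$ groups, the continuity of lifted actions, semidirect products
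and Pestov's criterion. We replace all of these by one explicit pair of
permutation representations on two copies of a discrete coset space. The same
pair gives their extension of Fay's theorem, and shows that every closed
subgroup of an $\NA$ group is an equalizer.

Independently of this, we derive their description of the free $\NA$ groups,
and their metrizability theorem, directly from the universal property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Non-archimedean groups and uniform spaces}
We write $\TGr$ for the category of Hausdorff topological groups and
continuous homomorphisms. Its full subcategory $\NA$ consists of the
\emph{non-archimedean} groups, those in which every neighborhood of the
identity contains an open subgroup. Likewise, a uniformity is
\emph{non-archimedean} when every entourage contains an entourage which is an
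equivalence relation.

\subsection{The epimorphism problem}
A morphism $f\colon M\to G$ is an \emph{epimorphism} of a category when
$\alpha f=\beta f$ implies $\alpha=\beta$ for all morphisms
$\alpha,\beta\colon G\to P$ of that category. In $\TGr$ a dense range is
sufficient for this. Answering a question of Hofmann, Uspenskij \cite{Us}
showed that it is not necessary. It is necessary when $G$ is locally compact
or balanced (Nummela \cite{Num}), and when the closure $H$ of $f(M)$ is open
(Fay \cite{Fay}).

Megrelishvili and Shlossberg added the case $G\in\NA$ in \cite{MS1}. In
\cite[Theorems 7.8 and 7.9]{MS2} they proved that \emph{the epimorphisms of
the category $\NA$ itself are exactly the morphisms with dense range}, and
that an epimorphism of $\TGr$ is dense whenever the right uniformity of $G/H$
is non-archimedean. Our main purpose is to give a simpler proof of these
results (Theorems \ref{t:NA} and \ref{t:TGr}).

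The proof in \cite{MS2} has four steps. One describes the topology of the free
Boolean $\NA$ group over the uniform space $G/H$, proves that $G$ acts
continuously on it, checks that the semidirect product is in $\NA$, and
applies the method of Pestov's criterion \cite{Pe97}. Pestov and Uspenskij
\cite[Section 2]{PU} have since given a short proof of that criterion. To use
it one must still construct a topological group on which $G$ acts jointly
continuously by automorphisms.

The proof below needs none of these steps. It starts from the classical proof
for abstract groups, where a permutation representation built on $G/H$ is
compared with its conjugate by an involution; see Linderholm \cite{Lin},
\cite[7H]{AHS}, and the wreath product version of Trimble \cite{Tr}. That
representation is continuous only when $H$ is open. Our modification is to let
$G$ act instead on $G/V$, where $V$ is an open subgroup, so that continuity is
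automatic. Now $H$ need not fix a point, but it preserves the subset $HV/V$,
and this is enough. The indicator function of this subset plays the role that
an $H$-invariant smooth function plays for Lie groups in \cite[Section 5]{PU}.

\subsection{Free groups and Graev type ultra-norms}
The other principal result of \cite{MS2} describes the free $\NA$ groups over
a uniform space. It implies that the balanced, abelian and Boolean ones are
metrizable when the space is. There the description is obtained from an
abstract existence theorem and a theory of final group topologies. In
Section~\ref{s:free} we write the topologies down and verify the universal
property, treating the three metrizable cases at once. The statements in that
section are due to Megrelishvili and Shlossberg. The method of passing to
discrete quotients is the familiar one for free profinite groups
\cite[Section 3.3]{RZ}, and Savchenko and Zarichnyi \cite{SZ} used it to define
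ultra-metrics on free groups. Section~\ref{s:epi} does not depend on
Section~\ref{s:free}. We do not revisit the profinite and surjectively
universal groups of \cite{MS2}.

\subsection{Conventions and notation}
Topological groups and uniform spaces are Hausdorff, and $e$ is the identity
element. A group is \emph{balanced} if it has a local base at $e$ of
conjugation invariant sets. As a uniform space, a group carries its two-sided
uniformity.

For a set $Y$, the symmetric group $S_Y$ has the pointwise stabilizers of
finite sets as a local base at $e$. Thus $S_Y\in\NA$, and a homomorphism
$G\to S_Y$ is continuous as soon as every point of $Y$ has an open stabilizer
in $G$.

For a closed subgroup $H$ of $G$, the \emph{right uniformity} $\U_r$ on $G/H$
has as a base the sets
$$\widetilde U=\{(xH,uxH):\ x\in G,\ u\in U\},$$
where $U$ is a neighborhood of $e$.

Cardinal invariants are taken to be infinite. We use $\chi$ for the character
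and $w$ for the weight. For a uniformity $\U$, $w(\U)$ is the least size of a
base. If $\U$ is non-archimedean, its \emph{uniform Lindel\"of degree} $l(\U)$
is the least infinite cardinal which bounds the number of classes of every
equivalence relation in $\U$.

\section{Permutation representations and epimorphisms}\label{s:epi}

\begin{lemma}\label{l:main}
Let $H$ be a subgroup and $V$ an open subgroup of a topological group $G$.
There are a set $Y$ and continuous homomorphisms $\alpha,\beta\colon G\to S_Y$
which agree on $H$ and differ at every point outside $HV$.
\end{lemma}

\begin{proof}
Let $Y=(G/V)\times\Z_2$, and let $c\colon G/V\to\Z_2$ be the indicator function
of the $H$-orbit $\{hV: h\in H\}$. Put
$$\alpha(g)(xV,i)=(gxV,\,i),\qquad \sigma(xV,i)=(xV,\,i+c(xV)).$$
The stabilizer of $(xV,i)$ under $\alpha$ is the open subgroup $xVx^{-1}$.
Hence $\alpha$ is continuous, and so is its conjugate
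$\beta(g):=\sigma\alpha(g)\sigma$ by the involution $\sigma\in S_Y$.
Explicitly,
$$\beta(g)(xV,i)=\bigl(gxV,\ i+c(xV)+c(gxV)\bigr).$$
If $g\in H$ then $c(gxV)=c(xV)$ for all $x$, so $\beta(g)=\alpha(g)$. If
$g\notin HV$ then $c(V)=1$ and $c(gV)=0$, so $\alpha(g)$ and $\beta(g)$ differ
at $(V,0)$.
\end{proof}

\begin{thm}\label{t:NA}
A morphism $f\colon M\to G$ of $\NA$ is an epimorphism in $\NA$ if and only if
$f(M)$ is dense in $G$.
\end{thm}

\begin{proof}
Continuous maps into a Hausdorff space are determined on a dense set, which
gives the `if' part. Conversely, suppose that $g$ lies outside
$H:=cl(f(M))$. Choose an open subgroup $V$ with $gV\cap H=\emptyset$, that is,
$g\notin HV$. Lemma~\ref{l:main} gives morphisms $\alpha,\beta\colon G\to S_Y$
of $\NA$ with $\alpha f=\beta f$ and $\alpha(g)\ne\beta(g)$.
\end{proof}

The lemma puts no restriction on $G$, so it also applies in $\TGr$.

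\begin{thm}\label{t:TGr}
Let $f\colon M\to G$ be a morphism of $\TGr$ such that $H:=cl(f(M))$ is not all
of $G$. Assume one of the following:
\ben
\item $G\in\NA$;
\item $H$ is open;
\item the uniformity $\U_r$ on $G/H$ is non-archimedean, or merely contains an
equivalence relation with more than one class.
\een
Then $f$ is not an epimorphism in $\TGr$. In fact, $\alpha f=\beta f$ for two
distinct morphisms $\alpha,\beta$ from $G$ to an $\NA$ group.
\end{thm}

\begin{proof}
By Lemma~\ref{l:main} it suffices to find an open subgroup $V$ with $HV\ne G$.

(1) Choose $V$ as in the proof of Theorem~\ref{t:NA}.

(2) Take $V=H$.

(3) Let $\eps\in\U_r$ be an equivalence relation with more than one class.
Choose a symmetric neighborhood $U$ of $e$ with $\widetilde U\subseteq\eps$.
Each element of $U$ maps every $\eps$-class into itself. Hence so does each
element of the open subgroup $V$ generated by $U$. Therefore $V$ is not
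transitive on $G/H$, which means that $VH\ne G$. Taking inverses, $HV\ne G$.
\end{proof}

This completes the proof of the epimorphism theorems. We add that
Lemma~\ref{l:main} detects everything that $\NA$ groups can detect.

\begin{thm}\label{t:dom}
Let $H$ be a subgroup of a topological group $G$.
\ben
\item An element $g\in G$ lies in $HV$ for every open subgroup $V$ if and only
if any two morphisms $\alpha,\beta\colon G\to P\in\NA$ which agree on $H$ agree
at $g$.
\item If $G\in\NA$ and $H$ is closed, then $H=\{g:\alpha(g)=\beta(g)\}$ for
some pair of morphisms $\alpha,\beta\colon G\to P\in\NA$.
\een
\end{thm}

\begin{proof}
(1) The `if' part is Lemma~\ref{l:main}. For the converse, let $W$ be an open
subgroup of $P$. Write $g=hv$ with $h\in H$ and
$v\in\alpha^{-1}(W)\cap\beta^{-1}(W)$. Then
$\alpha(g)^{-1}\beta(g)=\alpha(v)^{-1}\beta(v)\in W$. As $W$ is arbitrary,
$\alpha(g)=\beta(g)$.

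(2) Here $\bigcap_V HV=H$. Take the diagonal product, over all open subgroups
$V$, of the pairs given by Lemma~\ref{l:main}.
\end{proof}

\begin{remark}
If $G$ is Polish then $Y$ is countable, and $S_Y$ is Polish. So the proof of
Theorem~\ref{t:NA} works unchanged in the category of Polish $\NA$ groups.
\end{remark}

\section{Free $\NA$ groups and their discrete quotients}\label{s:free}

In this section $(X,\U)$ is a nonempty non-archimedean uniform space and $\B$
is a base of $\U$ consisting of equivalence relations.

\begin{defi}
Let $\Omega$ be a class of topological groups. A group $E\in\Omega$, together
with a uniformly continuous map $X\to E$, is the \emph{free $\Omega$-group} of
$(X,\U)$ if every uniformly continuous map $\varphi\colon X\to P\in\Omega$
factors through a unique continuous homomorphism $\Phi\colon E\to P$.
\end{defi}

This property determines $E$ up to a topological isomorphism, so it is enough
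to exhibit one such group.

\subsection{The topologies}
Let $L(X)$ stand for one of the following abstract groups over $X$: the free
group $F(X)$, the free abelian group $A(X)$, or the free Boolean group $B(X)$.
All three are written multiplicatively. For an equivalence relation
$\eps\in\U$ put
$$K_\eps:=\ker\bigl(L(X)\to L(X/\eps)\bigr).$$
For $x,y\in X$ we have $x^{-1}y\in K_\eps$ exactly when $(x,y)\in\eps$.
Moreover, \emph{$K_\eps$ is the normal closure $N$ of these elements}. Indeed,
the map $X\to L(X)/N$ is constant on $\eps$-classes, so $L(X)\to L(X)/N$ factors
through $L(X/\eps)$.

\begin{thm}\label{t:bal}
\emph{(\cite[Theorems 3.9, 4.13.2, 4.14 and 4.16]{MS2})}
Let $E$ be the group $L(X)$ with $\{K_\eps:\eps\in\B\}$ as a local base at $e$.
\ben
\item $E$ is Hausdorff and contains $(X,\U)$ as a closed uniform subspace.
\item For $L=F,A,B$, the group $E$ is respectively the free balanced, the free
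abelian and the free Boolean $\NA$ group of $(X,\U)$.
\item $\chi(E)=w(\U)$ and $w(E)=w(\U)\cdot l(\U)$. If $\U$ is metrizable, then
$E$ is metrizable and $w(E)=w(X)$.
\een
\end{thm}

\begin{proof}
The $K_\eps$ form a filter base of normal subgroups, so they define a balanced
group topology with a base of open subgroups.

(1) The entourage of $E$ given by $K_\eps$ restricts to $\eps$ on $X$, so $X$
is a uniform subspace. Let $u\in E$, and choose $\eps\in\B$ which separates the
finitely many letters of $u$. Pick a representative of every $\eps$-class,
including all these letters among the representatives. The endomorphism of
$L(X)$ which sends each $x\in X$ to its representative fixes $u$ and kills
$K_\eps$. So it maps the whole coset $uK_\eps$ to $u$. It also maps $e$ to $e$
and $X$ into $X$. Hence $uK_\eps$ misses $e$ if $u\ne e$, and misses $X$ if
$u\notin X$.

(2) Let $\varphi\colon X\to P$ be a uniformly continuous map into a group of
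the relevant class, and let $\Phi\colon L(X)\to P$ be its unique homomorphic
extension. As $P$ is balanced, the intersection of all conjugates of an open
subgroup is open. So the open normal subgroups $W$ form a local base in $P$.
Given $W$, choose $\eps\in\B$ with $\varphi(x)^{-1}\varphi(y)\in W$ for all
$(x,y)\in\eps$. The normal subgroup $\Phi^{-1}(W)$ then contains $K_\eps$.
Thus $\Phi$ is continuous.

(3) Take $|\B|\le w(\U)$. Then $\chi(E)\le w(\U)$. The cosets of the groups
$K_\eps$ form a base of $E$, and each $K_\eps$ has index
$|L(X/\eps)|\le l(\U)$. So $w(E)\le w(\U)\cdot l(\U)$. In the other direction,
(1) gives $w(\U)\le\chi(E)\le w(E)$ and $l(\U)\le w(X)\le w(E)$. The last
assertion follows, since first countable groups are metrizable.
\end{proof}

Without balance, $\eps$ must be allowed to depend on the conjugating element,
as in Pestov's description of free topological groups \cite{Pe85}. For a
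function $\psi\colon F(X)\to\B$, let $K_\psi$ be the subgroup of $F(X)$
generated by
$$u\,x^{-1}y\,u^{-1}\quad\text{and}\quad u\,xy^{-1}u^{-1},
\qquad u\in F(X),\ (x,y)\in\psi(u).$$

\begin{thm}\emph{(\cite[Theorems 3.9 and 4.13.1]{MS2})}
With the subgroups $K_\psi$ as a local base at $e$, the group $F(X)$ is the
free $\NA$ group of $(X,\U)$. It contains $(X,\U)$ as a closed uniform
subspace.
\end{thm}

\begin{proof}
The $K_\psi$ form a filter base. It is stable under conjugation, because
$vK_\psi v^{-1}=K_{\psi'}$ for $\psi'(u)=\psi(v^{-1}u)$. So it defines a group
topology. The generators with $u=e$ show that $X\to F(X)$ is uniformly
continuous. The constant function $\psi\equiv\eps$ gives $K_\psi=K_\eps$, so
the topology is finer than that of Theorem~\ref{t:bal}. It is therefore
Hausdorff, and $X$ is a closed uniform subspace.

Let $\varphi\colon X\to P\in\NA$ be uniformly continuous, with homomorphic
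extension $\Phi$, and let $W$ be an open subgroup of $P$. For each $u$ choose
$\psi(u)\in\B$ such that $\varphi(x)^{-1}\varphi(y)$ and
$\varphi(x)\varphi(y)^{-1}$ lie in $\Phi(u)^{-1}W\Phi(u)$ whenever
$(x,y)\in\psi(u)$. Then $\Phi(K_\psi)\subseteq W$, so $\Phi$ is continuous.
\end{proof}

\subsection{Graev type ultra-norms}
An \emph{invariant ultra-seminorm} on a group is a function $p\ge0$ with
$p(e)=0$, $p(u^{-1})=p(u)=p(vuv^{-1})$ and $p(uv)\le\max\{p(u),p(v)\}$. It is
an \emph{ultra-norm} if it vanishes only at $e$.

Suppose that $\U$ is induced by an ultra-metric $d$. Following \cite{MS2}, fix
$x_0\in X$ and extend $d$ to an ultra-metric on $X^+:=X\cup\{e\}$ by
$d(x,e)=\max\{1,d(x,x_0)\}$. For $r>0$ let $N_r$ be the normal closure in
$L(X)$ of $\{a^{-1}b:\ a,b\in X^+,\ d(a,b)<r\}$, and put
$$\|u\|:=\inf\{r>0:\ u\in N_r\}.$$
This is a variant of the formula in \cite{SZ}. Shlossberg \cite{Sh} compares
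that formula with Gao's Graev ultra-metric \cite{Gao}.

\begin{thm}\emph{(compare \cite[Theorem 8.2 and Remark 8.3]{MS2})}
The function $\|\cdot\|$ is the largest invariant ultra-norm on $L(X)$ with
$\|a^{-1}b\|=d(a,b)$ for all $a,b\in X^+$. It induces the topology of $E$.
\end{thm}

\begin{proof}
The $N_r$ are normal subgroups which increase with $r$ and cover $L(X)$, so
$\|\cdot\|$ is an invariant ultra-seminorm. For $r\le1$ we have $N_r=K_\eps$,
where $\eps=\{(x,y)\in X^2: d(x,y)<r\}$. Hence $\|\cdot\|$ induces the topology
of $E$, and in particular it is an ultra-norm.

By definition $\|a^{-1}b\|\le d(a,b)$. If $0<r\le d(a,b)$, then $a$ and $b$ lie
in disjoint open $r$-balls of $X^+$, one of which misses $e$. The indicator
function of that ball extends to a homomorphism $L(X)\to\Z_2$ which kills
$N_r$ but not $a^{-1}b$. Thus $\|a^{-1}b\|=d(a,b)$.

Finally, if $p$ is another such ultra-norm, then the normal subgroup
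$\{p<r\}$ contains $N_r$ for each $r$. So $p\le\|\cdot\|$.
\end{proof}

\subsection{Lifted actions}
An action of a topological group $G$ on $(X,\U)$ is called
\emph{$\pi$-uniform} if for all $g_0\in G$ and $\eps\in\B$ there are a
neighborhood $O$ of $g_0$ and $\delta\in\B$ such that $(gx,gy)\in\eps$ whenever
$g\in O$ and $(x,y)\in\delta$.

\begin{thm}\label{t:act}\emph{(\cite[Theorem 7.6 and Remark 7.7]{MS2})}
If $G$ acts continuously and $\pi$-uniformly on $(X,\U)$, then the induced
action of $G$ by automorphisms on the group $E$ of Theorem~\ref{t:bal} is
continuous.
\end{thm}

\begin{proof}
Given $g_0\in G$, $u\in E$ and $\eps\in\B$, choose $O$ and $\delta$ as above.
Shrink $O$ so that $(gx,g_0x)\in\eps$ for every $g\in O$ and every letter $x$
of $u$. For $g\in O$ we then have $g(K_\delta)\subseteq K_\eps$ and
$g(u)\in g_0(u)K_\eps$. Hence $g(uK_\delta)\subseteq g_0(u)K_\eps$.
\end{proof}

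For completeness we deduce a variant of Theorem~\ref{t:TGr} stated in the
introduction of \cite{MS2}, in which the uniformity need not be $\U_r$. Only
here do we use the semidirect product argument of \cite{Pe97}.

\begin{corol}
Let $H$ be a proper closed subgroup of $G$. Suppose that $X=G/H$ has a
compatible non-archimedean uniformity for which the action of $G$ is
$\pi$-uniform. Then $H\hookrightarrow G$ is not an epimorphism in $\TGr$.
\end{corol}

\begin{proof}
By Theorem~\ref{t:act}, $E\rtimes G$ is a Hausdorff topological group. The
point $H\in X\subseteq E$ commutes with $g\in G$ exactly when $g\in H$. So the
inclusion $G\to E\rtimes G$ and its conjugate by this point are distinct
morphisms which agree on $H$.
\end{proof}

\end{document}
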